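\documentclass{amsart}
\usepackage{amssymb,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\bbm}{\mathbf m}
\newcommand{\bI}{\mathbf I}
\newcommand{\lev}{\ell_{\mathrm{even}}}
\newcommand{\lod}{\ell_{\mathrm{odd}}}
\allowdisplaybreaks

\title[Schur positivity from smoothing]{Schur positivity from smoothing:\\ spiders with any number of legs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05C15, 20C30}
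\keywords{chromatic symmetric function, Schur positivity, spider, group algebra}

\begin{document}
\begin{abstract}
Wang and Wang proved that the spiders $S(a,b,2)$ are Schur positive, and later classified the Schur-positive spiders with three legs. We treat spiders with any number $k$ of legs. We show that a Schur coefficient of such a spider is nonnegative whenever its shape has at least $C^k$ cells outside the first two rows, where $C$ is an absolute constant, and we find the leading terms of the other coefficients. For $k\le5$ and with finitely many possible exceptions, a spider is Schur positive if and only if it has at most one odd leg, or it has two odd legs $b,c$ and its even legs have total length at most $5(b+c)+2^{k-1}+2k-8$. For every $k\ge6$ this criterion fails infinitely often. For any even $c_1,\dots,c_m$, the spider $S(a,b,c_1,\dots,c_m)$ is Schur positive once $a+b$ is large, so Schur-positive trees can have arbitrarily large degree. We also prove that every spider $S(a,b,2,2)$ is Schur positive.
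\end{abstract}
\maketitle

\section{Introduction}

Stanley \cite{Sta95} attached to each graph $G$ the \emph{chromatic symmetric function} $X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over the proper colorings of $G$ by positive integers. One calls $G$ \emph{Schur positive} or \emph{$e$-positive} when $X_G$ has nonnegative coefficients in the corresponding basis. Hikita \cite{Hik24} settled the Stanley--Stembridge conjecture by proving that unit interval graphs have the second, stronger property. Those graphs contain no induced claw. Much less is known about graphs that do, beginning with trees.

The \emph{spider} $S(a_1,\dots,a_k)$ consists of $k\ge3$ paths of positive lengths $a_1,\dots,a_k$, its \emph{legs}, joined at a common endpoint, its \emph{center}. Branching is a severe obstacle to $e$-positivity: Tom \cite{Tom25} ruled out all four-legged spiders and all trees with a vertex of degree at least five. The known obstructions to Schur positivity are weaker. Dahlberg, She and van Willigenburg \cite{DSv20} excluded trees of order $n$ with a vertex of degree above $\lceil n/2\rceil$, and Rambeloson and Shareshian \cite{RS20} excluded those of order $20$ with a vertex of degree $10$. D.~Wang and M.~Wang \cite{WW20} excluded spiders with three or more odd legs.

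On the positive side, Thibon and Wang \cite{TW23} handled $S(a,2,1)$ and $S(a,4,1)$. D.~Wang and W.~Wang \cite{WWa} then proved that every $S(a,b,2)$ is Schur positive, and went on to complete the three-legged case \cite[Thms.~1.1 and~1.3]{WWb}.

\begin{theorem}[Wang and Wang]\label{thm:WW}
A three-legged spider is Schur positive if and only if it has at most one odd leg, or it is $S(a,b,c)$ with $a$ even, $b,c$ odd and $a\le5b+5c+2$. Every other three-legged spider has exactly one negative Schur coefficient.
\end{theorem}

We know of no earlier infinite family of Schur-positive spiders with four or more legs. Our aim is to extend Theorem~\ref{thm:WW} to any number of legs. Let $\lev$ and $\lod$ be the total lengths of the even and of the odd legs. Call a $k$-legged spider \emph{admissible} if it has at most one odd leg, or if it has exactly two and
\[
\lev\le5\lod+2^{k-1}+2k-8 .
\]
For $k=3$ this is the condition of Theorem~\ref{thm:WW}. The \emph{depth} of a partition $\lambda$ is $\dep\lambda=\lambda_3+\lambda_4+\cdots$. Our work divides into tools and applications.

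\medskip\noindent\textbf{1. Tools.}
We expand a spider into graphs made of cliques sharing a vertex, multiplied by $e$-positive factors. The smoothing lemma (Lemma~\ref{lem:smooth}) says that a high power of $e_1e_2$ makes each such graph almost Schur positive. It is in the spirit of the theorems of P\'olya \cite{Pol28} and Handelman \cite{Han85}, and its proof uses the group algebra approach of Pawlowski \cite{Paw22}. The extraction lemma (Lemma~\ref{lem:extract}) finds that power inside the $e$-positive factors, up to a small error, at every shape of large depth.

\medskip\noindent\textbf{2. Applications.}
Our main result, Theorem~\ref{thm:deep}, gives an absolute constant $C$ such that, for every $k$-legged spider $G$,
\[
[s_\lambda]X_G\ge0\qquad\text{whenever}\quad\dep\lambda\ge C^k .
\]
Thus the number of negative Schur coefficients is bounded in terms of $k$ alone. Theorem~\ref{thm:limit} gives the leading term of each remaining coefficient. Together they yield the classifications in Table~\ref{tab}. In particular, Schur-positive trees can have arbitrarily large degree. The last row of the table has a separate short proof, which also recovers the theorem on $S(a,b,2)$.

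\begin{table}[ht]
\caption{Schur positivity of spiders with $k$ legs.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Family & Schur positive & Result\\
\midrule
Any $k$ & Only if admissible & Prop.~\ref{prop:nec}\\
$k=4,5$ & Exactly when admissible, with finitely many possible exceptions & Cor.~\ref{cor:class}\\
Each $k\ge6$ & Fails for infinitely many admissible spiders & Thm.~\ref{thm:six}\\
$S(a,b,c_1,\dots,c_m)$, $c_i$ even & Whenever $a+b\ge K_m(c_1+\dots+c_m)$ & Cor.~\ref{cor:class}\\
$S(a,b,2,2)$ & Always & Thm.~\ref{thm:22}\\
\bottomrule
\end{tabularx}
\end{table}

Two points are left open. We do not remove the possible exceptions for $k=4,5$; see Conjecture~\ref{conj}. We also do not find the optimal depth threshold, which Proposition~\ref{prop:lower} shows to be at least quadratic in $k$.

Section~\ref{sec:pre} sets up the expansion, and Section~\ref{sec:tools} proves the two lemmas. Sections~\ref{sec:deep} and~\ref{sec:shallow} treat coefficients of large and of bounded depth. Section~\ref{sec:five} contains the classification, and Section~\ref{sec:22} concerns $S(a,b,2,2)$.

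\section{Preliminaries}\label{sec:pre}

We work in the algebra $\mathrm{Sym}$ of symmetric functions over $\mathbb R$, with the notation of \cite{Mac95}. Write $f\preceq g$ if $g-f$ is Schur positive, and $|f|\preceq g$ if $-g\preceq f\preceq g$. These relations survive multiplication by Schur-positive functions. We use the following standard facts: $s_\lambda$ occurs in $s_\kappa g$ only if $\kappa\subseteq\lambda$; $s_\lambda$ occurs in $e_\mu$ if and only if $\lambda\unlhd\mu'$ in dominance order; and $e_\lambda\preceq e_\mu$ if $\mu\unlhd\lambda$. The letter $C$ denotes sufficiently large absolute constants, not always the same.

Throughout, $G=S(a_1,\dots,a_k)$ has $n$ vertices and $o$ odd legs, and $\ba=(a_1,\dots,a_k)$. Its independence number is $\alpha=(n+|o-1|)/2$, and $[s_\lambda]X_G=0$ if $\lambda_1>\alpha$; see \cite[\S3]{WWa}.

For a composition $I=i_1\cdots i_\ell$, put $e_I=\prod_r e_{i_r}$ and $\wt(I)=\prod_r(i_r-1)$. Define
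\[
d_m=\sum_{I\vDash m}\wt(I)\,e_I,\qquad\text{so that}\qquad d_m=\sum_{j\ge2}(j-1)e_jd_{m-j}\quad(m\ge1).
\]
Here $d_0=1$, and $d_m=0$ for $m<0$. For a vector $\bbm$, put $d_{\bbm}=\prod_i d_{m_i}$ and $|\bbm|=\sum_i m_i$.

\begin{lemma}\label{lem:d}
We have $e_jd_{m-j}\preceq2^{2-j}d_m$ for $j\ge2$, and $d_m\preceq9e_2d_{m-2}$ for $m\ge4$.
\end{lemma}

\begin{proof}
Since $\sum_{I\vDash j}\wt(I)=2^{j-2}$ and $e_j\preceq e_I$, we have $2^{j-2}e_j\preceq d_j$. Concatenating compositions gives $d_jd_{m-j}\preceq d_m$, and the first claim follows.

For $j\ge4$ we have $(j-1)e_j\preceq3(j-3)e_2e_{j-2}$. So the terms with $j\ge4$ in the recurrence for $d_m$ sum to at most $3e_2d_{m-2}$. For $j\ge3$ we have $(j-1)e_3e_j\preceq2(j-2)e_2^2e_{j-1}$. Expanding $d_{m-3}$ therefore gives
\[
2e_3d_{m-3}\preceq2e_2e_3d_{m-5}+4e_2^2d_{m-4}\preceq5e_2d_{m-2}.
\]
The term with $j=2$ is $e_2d_{m-2}$, and $3+5+1=9$.
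\end{proof}

For $f\in\mathrm{Sym}[t]$, let $\langle f\rangle=\sum_q x_qf|_{t=x_q}$. Put $\epsilon_j=\sum_{i=0}^j(-t)^ie_{j-i}$. At $t=x_q$ this is $e_j$ in the variables other than $x_q$. Hence $\langle\epsilon_j\rangle=(j+1)e_{j+1}$ and $t\epsilon_j=e_{j+1}-\epsilon_{j+1}$. For $\bj\in\mathbb Z_{\ge0}^k$, define
\[
Z_{\bj}=\langle\epsilon_{j_1}\cdots\epsilon_{j_k}\rangle .
\]
Up to a scalar, this is the chromatic symmetric function of $k$ cliques sharing one vertex, as studied for $k=3$ in \cite{WWa}. The next expansion is a form of Stanley's formula for paths \cite[Prop.~5.3]{Sta95}.

\begin{proposition}\label{prop:legs}
Let $L_a=\sum_{j\ge0}\epsilon_jd_{a-j}$. Then
$X_G=\langle L_{a_1}\cdots L_{a_k}\rangle=\sum_{\bj}Z_{\bj}\,d_{\ba-\bj}$.
\end{proposition}

\begin{proof}
We have $\langle\epsilon_j\rangle-t\epsilon_j=\epsilon_{j+1}+je_{j+1}$. With the recurrence for $d_m$, this gives $L_{a+1}=\langle L_a\rangle-tL_a$. By induction, $L_a|_{t=x_q}$ enumerates the proper colorings of a path on $a$ vertices whose first vertex avoids color $q$. Now sum over the color of the center.
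\end{proof}

We next recall the link with the group algebra, following Pawlowski \cite{Paw22}. Let $V$ be a finite set with a distinguished point $0$. Define a linear map $\ch\colon\mathbb R[\mathfrak S_V]\to\mathrm{Sym}[t]$ as follows. A permutation receives the factor $t^{c-1}$ if its cycle through $0$ has length $c$, and the factor $p_c$ for each other cycle of length $c$. Let $\tr_\kappa$ be the trace in the irreducible orthogonal representation indexed by $\kappa$. For $B\subseteq V$, the antisymmetrizer $A_B=|B|!^{-1}\sum_{\sigma\in\mathfrak S_B}\operatorname{sgn}(\sigma)\sigma$ acts as an orthogonal projection. We abbreviate $\{0\}\cup B$ to $0B$.

\begin{proposition}\label{prop:ch}
Let $B,B'$ be disjoint sets not containing $0$, and let $j=|B|$.
\begin{enumerate}
\item $[s_\kappa]\langle\ch Y\rangle=\tr_\kappa Y$.
\item If $Y\in\mathbb R[\mathfrak S_{0B}]$ and $Y'\in\mathbb R[\mathfrak S_{0B'}]$, then $\ch(YY')=\ch Y\ch Y'$, where $YY'$ acts on $0B\cup B'$.
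\item On the set $0B$, we have $\ch A_B=e_j$ and $\ch A_{0B}=\epsilon_j/(j+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the Frobenius character formula. In a product as in (2), the two cycles through $0$ merge and the other cycles are unchanged. For (3), use $e_j=j!^{-1}\sum_\sigma\operatorname{sgn}(\sigma)p_{\mathrm{type}(\sigma)}$ and sort the permutations by their cycle through $0$.
\end{proof}

Put $U_0=e_1$ and $U_w=e_1^{w-1}e_2$ for $w\ge1$. If $\bj$ has $w$ odd entries, put $F_{\bj}=U_we_2^{(|\bj|-w)/2}$.

\begin{lemma}\label{lem:crude}
For every index $l$,
\[
|Z_{\bj}|\preceq\prod_i(j_i+1)\cdot e_{j_l+1}\prod_{i\ne l}e_{j_i}.
\]
In particular, $|Z_{\bj}|\preceq2^{|\bj|}F_{\bj}$.
\end{lemma}

\begin{proof}
Take disjoint sets $B_i$ of sizes $j_i$, and the projection $\Pi=A_{0B_l}\prod_{i\ne l}A_{B_i}$. By Proposition~\ref{prop:ch},
$[s_\kappa]Z_{\bj}=\prod_i(j_i+1)\tr_\kappa\bigl(\Pi\prod_{i\ne l}A_{0B_i}\bigr)$.
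This trace has absolute value at most $\tr_\kappa\Pi=[s_\kappa]e_{j_l+1}\prod_{i\ne l}e_{j_i}$. For the last claim, choose $l$ with $j_l$ odd if possible, and split each $e_j$ into factors $e_2$ and at most one $e_1$.
\end{proof}

\section{General tools for Schur positivity}\label{sec:tools}

\subsection{A smoothing lemma}
Let $\gamma_{\bj}=2^{-k}$ if $\bj\in\{0,1\}^k$, and $\gamma_{\bj}=0$ otherwise.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $J\ge1$, $0<\delta<1$ and $N\ge(2^J/\delta)^C$. If $|\bj|\le J$, then
\[
(e_1e_2)^NZ_{\bj}\succeq(\gamma_{\bj}-\delta)(e_1e_2)^NF_{\bj}.
\]
\end{lemma}

\begin{proof}
If $\bj=0$, then $Z_{\bj}=F_{\bj}$. Otherwise let $j_1,\dots,j_m$ be the nonzero entries, with $j_1$ odd if possible. Let $V$ consist of $0$, a set $B_1$ of size $j_1$, and a pool of $N+\sum_{i\ge2}\lfloor j_i/2\rfloor$ disjoint pairs and $N+\sum_{i\ge2}(j_i\bmod2)$ single points. An \emph{$i$-block} is a union of $\lfloor j_i/2\rfloor$ pairs and $j_i\bmod2$ single points of the pool.

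Let $\Pi$ be the product of $A_{0B_1}$ and the antisymmetrizers of all the pairs. It is an orthogonal projection. Fix $\kappa\vdash|V|$. By Proposition~\ref{prop:ch},
\[
\tr_\kappa\Pi\le[s_\kappa](e_1e_2)^NF_{\bj},\qquad\text{with equality if }\bj\in\{0,1\}^k .
\]
For disjoint $i$-blocks $B_i$ with $2\le i\le m$, the same proposition gives
\[
[s_\kappa](e_1e_2)^NZ_{\bj}=\prod_i(j_i+1)\cdot\tr_\kappa(\Pi A_{0B_2}\cdots A_{0B_m}).
\]
We may therefore assume $\tr_\kappa\Pi>0$. Put $\psi(Y)=\tr_\kappa(\Pi Y)/\tr_\kappa\Pi$ and $z=\psi(A_{0B_2}\cdots A_{0B_m})$. We must show that $z\prod_i(j_i+1)\ge\gamma_{\bj}-\delta$. Note that $|\psi(Y)|\le\|Y\|$, that $\psi(Q^*Q)\ge0$, and that $\prod_i(j_i+1)\le2^J$.

Let $Y_i$ be the average of $A_{0B}$ over all $i$-blocks $B$, so that $0\le Y_i\le1$. For pairwise disjoint blocks, $\psi(\prod_B A_{0B})$ depends only on their sizes and not on the order of the factors, by Proposition~\ref{prop:ch}(2). Two independent random blocks meet with probability at most $J^2/N$. It follows that
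\begin{equation}\label{eq:z}
|z-\psi(Y_2\cdots Y_m)|\le J^4/N .
\end{equation}
It also follows that reordering a product of $r$ factors of the form $1-Y_i$ changes its $\psi$-value by at most $r^2J^2/N$.

Suppose first that $\bj\in\{0,1\}^k$, so that all $Y_i$ equal one operator $Y$. Since $\langle\epsilon_1^2\rangle=e_1e_2+3e_3\succeq e_1e_2$, we have $\psi(Y)\ge1/4$. Jensen's inequality gives $\psi(Y^{m-1})\ge4^{1-m}$. By \eqref{eq:z}, $2^mz\ge2^{2-m}-\delta\ge2^{-k}-\delta$.

In general, write $\sqrt y=1-\sum_{l\ge1}c_l(1-y)^l$ on $[0,1]$. Here $c_l>0$, $\sum_lc_l=1$ and $\sum_{l>M}c_l=\binom{2M}{M}4^{-M}\le M^{-1/2}$. Let $g$ be the truncation of this series at $l=M$. Then $0\le g\le1$ and $|g(y)^2-y|\le2M^{-1/2}$. Hence
\[
\|Y_2\cdots Y_m-g(Y_2)^2\cdots g(Y_m)^2\|\le2JM^{-1/2}.
\]
Put $Q=g(Y_2)\cdots g(Y_m)$. The operators $g(Y_2)^2\cdots g(Y_m)^2$ and $Q^*Q$ expand into the same combination of products of the $1-Y_i$, up to the order of the factors. Each product has at most $2JM$ factors, and the absolute values of the coefficients sum to at most $4^J$. Since $\psi(Q^*Q)\ge0$, we obtain
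\[
z\ge-2JM^{-1/2}-4^{J+1}J^4M^2/N-J^4/N .
\]
With $M=\lceil(2^{J+2}J/\delta)^2\rceil$, the hypothesis on $N$ gives $2^Jz\ge-\delta$.
\end{proof}

\subsection{An extraction lemma}
The functions $d_m$ involve no $e_1$. We shall produce factors $e_1$ from the identity
\[
e_2^2=u+v,\qquad\text{where } u=e_1e_3\text{ and }v=s_{22}.
\]
The first step shows that depth forces the factor $u$ to appear.

\begin{lemma}\label{lem:content}
Let $g=v^xe_2^y$ have degree $2b$, where $x\ge2$. Then
\[
\sum_\kappa(\dep\kappa)\,([s_\kappa]g)\,s_\kappa\preceq Cb\,(uv^{x-1}+u^2v^{x-2})\,e_2^y .
\]
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial p_i$. The operator $\frac12\sum_{i,j}\bigl(ij\,p_{i+j}\partial_i\partial_j+(i+j)p_ip_j\partial_{i+j}\bigr)$ has eigenvalue $c(\kappa)=\frac12\sum_i\kappa_i(\kappa_i+1-2i)$ on $s_\kappa$; see \cite{Gou94}. Hence
\[
\Delta s_\kappa=\bigl(|\kappa|^2/4-|\kappa|-c(\kappa)\bigr)s_\kappa
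\]
defines a differential operator of order two with $\Delta1=0$. It annihilates every $s_{bb}$, and in particular $e_2$ and $v$. Writing $g=g_1\cdots g_{x+y}$ with $g_i\in\{e_2,v\}$, we therefore have
\begin{equation}\label{eq:pairs}
\Delta g=\sum_{i<j}\Delta(g_ig_j)\prod_{l\ne i,j}g_l .
\end{equation}

If $s_\kappa$ occurs in $g$, then $\kappa_1\le b$, because $g\preceq e_2^b$. Thus
\[
\sum_i\kappa_i^2\le b(2b-\dep\kappa)+\tfrac{2b}3\dep\kappa
\quad\text{and}\quad
\sum_i(2i-1)\kappa_i\ge4b .
\]
So the eigenvalue of $\Delta$ on $s_\kappa$ is at least $(b/6)\dep\kappa$.

A product $g_ig_j$ has degree $2r$ with $r\in\{2,3,4\}$. Each shape in $\Delta(g_ig_j)$ has first part at most $r$ and differs from $(r,r)$. It is then dominated by $(r,r-1,1)$, so it occurs in $ue_2^{r-2}$. Hence $\Delta(g_ig_j)\preceq Cue_2^{r-2}$. Using $v\preceq e_2^2=u+v$, we bound each of the at most $b^2$ terms of \eqref{eq:pairs} by $C(uv^{x-1}+u^2v^{x-2})e_2^y$.
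\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
Let $F\succeq0$ be homogeneous, $\bbm\in\mathbb Z_{\ge0}^k$, $N\ge1$ and $0<\eta<1$. Suppose that $\lambda\vdash|\bbm|+\deg F$ satisfies
\[
\dep\lambda\ge C\bigl(\deg F+(k+N^2)/\eta\bigr).
\]
Then $d_{\bbm}=(e_1e_2)^NE+H$ for some $E,H\succeq0$ with $[s_\lambda]FH\le\eta\,[s_\lambda]Fd_{\bbm}$.
\end{lemma}

\begin{proof}
If $[s_\lambda]Fd_{\bbm}=0$, take $H=d_{\bbm}$. Otherwise put $\phi(f)=[s_\lambda]Ff\big/[s_\lambda]Fd_{\bbm}$. Let $m=|\bbm|$, and note that $m\ge\dep\lambda-\deg F$. We have $d_{\bbm}=\sum_{\bI}\wt(\bI)e_{\bI}$, where $\bI$ runs over the $k$-tuples of compositions of $m_1,\dots,m_k$ with all parts at least $2$. Let $M(\bI)$ count the parts equal to $2$, and let $\pi(\bI)$ be the sum of the other parts. Implied constants below are absolute.

\smallskip\noindent\emph{Step 1: most tuples have many parts $2$.}
Fix $\theta\in(1/2,1)$ with $\sum_{j\ge2}(j-1)(\theta^{-j}-1)2^{2-j}\le1/18$. Let $\tilde d_r=\sum_{I\vDash r}2^{-M(I)}\wt(I)e_I$. We claim that $\tilde d_r\preceq\theta^{r-3}d_r$. This is clear for $r\le3$. For $r\ge4$, induction and Lemma~\ref{lem:d} give
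\[
\theta^{3-r}\tilde d_r\preceq\sum_{j\ge2}(j-1)\theta^{-j}e_jd_{r-j}-\tfrac12\theta^{-2}e_2d_{r-2}
\preceq\bigl(1+\tfrac1{18}-\tfrac1{18}\bigr)d_r .
\]
Define $\varepsilon>0$ by $2^{3\varepsilon}=\theta^{-1/2}$, and put $T=\lfloor\varepsilon m\rfloor$. Call $\bI$ \emph{good} if $M(\bI)\ge3T$. By the claim, the other tuples contribute at most $2^{3T}\theta^{m-3k}\le\theta^{m/2-3k}\le\eta/2$ to $\phi(d_{\bbm})=1$.

For each good tuple, replace $e_2^{2T}$ by $(u+v)^T$ and set
\[
P(\bI,i)=\wt(\bI)\binom Ti\,\phi\bigl(u^iv^{T-i}e_{\bI}/e_2^{2T}\bigr).
\]
These numbers are nonnegative and sum to at most $1$. The hypothesis gives $T\ge4N$, so each term with $i\ge N$ is $(e_1e_2)^N$ times a Schur-positive function. Let $H$ collect the terms with $i<N$ and the tuples that are not good. It remains to show that $\sum_{\bI,\,i<N}P(\bI,i)\le\eta/2$.

Put $\rho=4N/T$. Then $\rho\le1$ and $m\rho=O(N)$. Moreover, $\binom Ti\le\rho^s\binom T{i+s}$ for $i<N$ and $s=1,2$.

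\smallskip\noindent\emph{Step 2: terms with large $\pi$.}
Choose a part $j\ge4$ of $\bI$ and replace it by the two parts $2,j-2$. The new tuple $\bI'$ is good. Since $ve_j\preceq e_2^2e_j\preceq ue_2e_{j-2}$, we have
\[
P(\bI,i)\le3\rho\,P(\bI',i+1).
\]
The tuple $\bI$ and its chosen part are determined by $\bI'$ and the position of the new part $j-2$. Multiply by $j\le2(j-2)$ and sum over all choices. We find that the parts $j\ge4$ contribute at most $6m\rho$ to $\sum_{\bI,\,i<N}\pi(\bI)P(\bI,i)$.

Next choose two parts $3$ in the same composition of $\bI$. Replace the first by $2$ and the second by $2,2$, obtaining a good tuple $\bI''$. Since $v^2e_3^2\preceq u^2e_2^3$, we have
\[
P(\bI,i)\le4\rho^2P(\bI'',i+2).
\]
Each $\bI''$ arises from at most $m^2$ choices. A composition with $r$ parts $3$ offers $\binom r2\ge r-1$ choices. Therefore
\[
\sum_{\bI,\,i<N}\pi(\bI)P(\bI,i)\le6m\rho+3k+12m^2\rho^2=O(k+N^2).
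\]
So for some $R=O((k+N^2)/\eta)$, the terms with $i<N$ and $\pi(\bI)>R$ sum to at most $\eta/4$.

\smallskip\noindent\emph{Step 3: terms with small $\pi$.}
Let $i<N$ and $\pi(\bI)\le R$. Then $Fu^iv^{T-i}e_{\bI}/e_2^{2T}=fg$, where $g=v^{T-i}e_2^{M(\bI)-2T}$, and where $f\succeq0$ has degree at most $\deg F+4N+R\le\frac12\dep\lambda$. If $s_\lambda$ occurs in $fs_\kappa$, then $\dep\kappa\ge\frac12\dep\lambda$. Multiplying the inequality of Lemma~\ref{lem:content} by $f$, we get
\[
\tfrac12(\dep\lambda)\,P(\bI,i)\le O(m)\bigl(\rho P(\bI,i+1)+\rho^2P(\bI,i+2)\bigr).
\]
These terms therefore sum to $O(N/\dep\lambda)$, which is at most $\eta/4$.
\end{proof}

\section{Schur coefficients of large depth}\label{sec:deep}

\begin{theorem}\label{thm:deep}
There is an absolute constant $C$ with the following property. Let $G$ be a spider with $k$ legs, $n$ vertices and independence number $\alpha$. If $\lambda\vdash n$ and $\dep\lambda\ge C^k$, then $[s_\lambda]X_G$ is positive when $\lambda_1\le\alpha$ and zero otherwise.
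\end{theorem}

\begin{proof}
We may assume $\lambda_1\le\alpha$. Write $\phi=[s_\lambda]$, and put
\[
\mathcal U=\sum_{\bj\in\{0,1\}^k}F_{\bj}\,d_{\ba-\bj}.
\]
Since $e_2d_{m-2}\preceq d_m$, reducing $\bj$ modulo $2$ shows that $F_{\bj}d_{\ba-\bj}\preceq\mathcal U$ for every $\bj$. Taking $\bj=\ba$ gives $e_1^{2\alpha-n}e_2^{n-\alpha}\preceq\mathcal U$. Hence $\phi(\mathcal U)>0$. We shall prove that $\phi(X_G)\ge2^{-k-1}\phi(\mathcal U)$, splitting the sum in Proposition~\ref{prop:legs} at $|\bj|=J=16k$.

First let $|\bj|>J$, and put $S=\{i:j_i=1\}$. Apply Lemma~\ref{lem:crude}, with $l\in S$ if $S$ is nonempty. It gives
$|Z_{\bj}|\preceq\prod_i(j_i+1)\cdot U_{|S|}\prod_{i\notin S}e_{j_i}$.
By Lemma~\ref{lem:d},
\[
|Z_{\bj}d_{\ba-\bj}|\preceq\prod_i(j_i+1)2^{2-j_i}\cdot\mathcal U .
\]
The sum of these scalar factors over $|\bj|>J$ is at most
\[
(2/3)^J\Bigl(\sum_{j\ge0}4(j+1)(3/4)^j\Bigr)^k=(2/3)^{16k}\,64^k\le2^{-k-2}.
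\]

Now let $|\bj|\le J$ and $d_{\ba-\bj}\ne0$. Put $\delta=2^{-18k-3}$ and $\eta=2^{-J-1}\delta$. Choose $N=2^{O(k)}$ as in Lemma~\ref{lem:smooth}. For a suitable absolute constant $C$, Lemma~\ref{lem:extract} applies with $F=F_{\bj}$ and gives $d_{\ba-\bj}=(e_1e_2)^NE+H$. Use Lemma~\ref{lem:smooth} on the first summand and Lemma~\ref{lem:crude} on the second:
\begin{align*}
\phi(Z_{\bj}d_{\ba-\bj})
&\ge(\gamma_{\bj}-\delta)\,\phi\bigl(F_{\bj}(d_{\ba-\bj}-H)\bigr)-2^J\phi(F_{\bj}H)\\
&\ge\bigl(\gamma_{\bj}-\delta-(2^J+1)\eta\bigr)\phi(F_{\bj}d_{\ba-\bj})
\ge\gamma_{\bj}\,\phi(F_{\bj}d_{\ba-\bj})-2\delta\,\phi(\mathcal U).
\end{align*}
There are at most $\binom{17k}k\le2^{17k}$ such vectors $\bj$. Altogether,
\[
\phi(X_G)\ge\bigl(2^{-k}-2^{-k-2}-2^{-k-2}\bigr)\phi(\mathcal U)>0.\qedhere
\]
\end{proof}

For $\lambda=(\lambda_1,\lambda_2,\nu)\vdash n$, write $D=|\nu|$ and $h=\lambda_1-\lambda_2$. If $[s_\lambda]X_G\ne0$, then $\lambda_1\le\alpha$, and so
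\begin{equation}\label{eq:feas}
0\le h\le D+|o-1|\quad\text{and}\quad h\equiv D+o+1\pmod2 .
\end{equation}
We call such a pair $(D,h)$ \emph{feasible}.

\begin{corollary}\label{cor:finite}
For each $k$, the negative Schur coefficients of all $k$-legged spiders involve only finitely many pairs $(\nu,h)$. In particular, the number of negative coefficients of a spider is bounded in terms of $k$.
\end{corollary}

\section{Schur coefficients of bounded depth}\label{sec:shallow}

Put $\chi_h=y^h+y^{h-2}+\dots+y^{-h}$ and $z_w=y^{w-1}+y^{1-w}$. Thus
\[
z_0=z_2=\chi_1,\qquad z_1=2\chi_0,\qquad z_w=\chi_{w-1}-\chi_{w-3}\quad(w\ge3).
\]
On symmetric Laurent polynomials, $[\chi_h]=[y^h]-[y^{h+2}]$. If $f\in\mathrm{Sym}$ is homogeneous of degree $\lambda_1+\lambda_2$, then $[s_{\lambda_1\lambda_2}]f=[\chi_{\lambda_1-\lambda_2}]f(y,y^{-1})$. At the point $(y,y^{-1})$, a spider with $w$ odd legs has value $z_w$, even if some legs have length zero. A nonempty path has value $\chi_1$ or $2$, according as its order is odd or even.

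The case $o\ge3$ of the next result is from \cite{WW20}. For $o=2$ we extend the count made for three legs in \cite[Prop.~4.1]{WWb}.

\begin{proposition}\label{prop:nec}
If $o=2$ and $n=2m+1$, then
\[
[s_{mm1}]X_G=\tfrac12\bigl(5\lod+2^{k-1}+2k-8-\lev\bigr).
\]
Every Schur-positive spider is admissible.
\end{proposition}

\begin{proof}
If $o\ge3$, then $[\chi_{o-3}]z_o=-1$. Let $o=2$, so that $[s_{(m+1)m}]X_G=1$. By Pieri's rule,
\[
[s_{mm1}]X_G+1=[s_{mm}]\frac{\partial X_G}{\partial p_1}=\sum_{v\in V(G)}[\chi_0]X_{G-v}(y,y^{-1}).
\]
The center contributes $2^{k-2}$. On an even leg of length $a$, a vertex at odd distance from the center contributes $1$, the leaf contributes $-1$, and every other vertex contributes $-2$. The total is $1-a/2$. On an odd leg of length $b$, a vertex at even distance contributes $1$, the leaf contributes $2$, and every other vertex contributes $4$. The total is $(5b-1)/2$. Adding these gives the formula.
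\end{proof}

Let $\xi=(\xi_1,\dots,\xi_k)$ be a probability vector. Start from the parities of the legs of $G$. A \emph{flip} chooses leg $i$ with probability $\xi_i$ and switches its parity. Let $q_w(r)$ be the probability that exactly $w$ legs are odd after $r$ independent flips. Define
\begin{equation}\label{eq:Gamma}
g_r=\sum_wq_w(r)z_w
\quad\text{and}\quad
\Gamma_D(\xi)=\sum_{s=0}^D\binom Ds\Bigl(\frac{\chi_1}2\Bigr)^sg_{D-s}.
\end{equation}
Let $f^\nu$ be the number of standard Young tableaux of shape $\nu$.

\begin{theorem}\label{thm:limit}
Fix $k$, $h$ and $\nu\vdash D$. Uniformly over $k$-legged spiders and partitions $\lambda=(\lambda_2+h,\lambda_2,\nu)\vdash n$, we have
\[
[s_\lambda]X_G=\frac{f^\nu n^D}{D!}\,[\chi_h]\Gamma_D(\xi)+O(n^{D-1}),
\qquad\text{where }\xi_i=\frac{a_i}{n-1}.
\]
\end{theorem}

\begin{proof}
By the Jacobi--Trudi identity, $[s_\lambda]X_G$ is the signed sum, over $\sigma\in\mathfrak S_{D+2}$, of the coefficients of $\prod_ix_i^{\lambda_i-i+\sigma(i)}$ in $X_G$. This monomial has degree $D'=D+3-\sigma(1)-\sigma(2)$ in $x_3,x_4,\dots$. Deleting $D'$ vertices leaves at most $k+D'$ components, each with two proper $2$-colorings. So the coefficient is $O(n^{D'})$. Keeping only those $\sigma$ that preserve $\{1,2\}$, we obtain
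\[
[s_\lambda]X_G=\sum_{|W|=D}[s_\nu]X_{G[W]}\cdot[\chi_h]X_{G-W}(y,y^{-1})+O(n^{D-1}).
\]
Each summand is bounded. All but $O(n^{D-1})$ of the sets $W$ are stable and avoid the center and the leaves. For these, $[s_\nu]X_{G[W]}=f^\nu$.

Suppose that such a set has $r_i$ vertices on leg $i$. Each vertex of $W$ is followed, away from the center, by a path component of $G-W$. An odd path contributes the factor $\chi_1$. An even path contributes the factor $2$, and it switches the parity of the part of its leg that stays attached to the center. Each pattern of parities of these $D$ paths occurs for $\prod_i(a_i/2)^{r_i}/r_i!+O(n^{D-1})$ sets $W$. Summing over the patterns and over the $r_i$ gives $(n-1)^D\Gamma_D(\xi)/D!$, up to the stated error.
\end{proof}

With Theorem~\ref{thm:deep}, this gives a finite test for each number of legs.

\begin{corollary}
Fix $k$, the parities of the legs and a probability vector $\xi$. Consider the sufficiently large spiders whose leg proportions are sufficiently close to $\xi$. If $[\chi_h]\Gamma_D(\xi)>0$ for every feasible pair with $D<C^k$, then all of them are Schur positive. If $[\chi_h]\Gamma_D(\xi)<0$ for some feasible pair, then none of them is.
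\end{corollary}

The threshold in Theorem~\ref{thm:deep} must grow with $k$.

\begin{proposition}\label{prop:lower}
For every $k\ge5$, some $k$-legged spider has a negative Schur coefficient of depth at least $2k^2-10k+9$.
\end{proposition}

\begin{proof}
Take $S(a,1,\dots,1)$ with $a$ even and large, so that $\xi$ tends to $(1,0,\dots,0)$. Choose $D\in\{2k^2-10k+9,\,2k^2-10k+10\}$ with $D\equiv k\pmod2$. In the limit, $\Gamma_D$ consists of the even powers of $y$ in $(1+\chi_1/2)^D(z_{k-1}+z_k)$. With $L=2D+1$ and $j=D+k-1$, this gives
\[
2^D[\chi_0]\Gamma_D=2\binom Lj-\binom L{j-2}-\binom L{j+2}.
\]
For $0\le i\le L$, the second difference of $\binom Li$ at $i$ has the sign of $(2i-L)^2-(L+2)$. It is positive for $i=j-1,j,j+1$, since $(2k-5)^2>2D+3$. Hence $[\chi_0]\Gamma_D<0$.
\end{proof}

\section{Positivity characterization for at most five long legs}\label{sec:five}

\begin{theorem}\label{thm:five}
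For each $k\ge3$ there is a constant $K$ with the following property. Let $G$ be a $k$-legged spider of order $n$. Suppose that some set of at most five legs contains all the odd legs, and that the total length $R$ of the other legs satisfies $n\ge K(R+1)$. Then $G$ is Schur positive if and only if it is admissible.
\end{theorem}

\begin{corollary}\label{cor:class}\leavevmode
\begin{enumerate}
\item All but finitely many spiders with at most five legs are Schur positive if and only if they are admissible.
\item For each $m\ge1$ there is a constant $K_m$ such that $S(a,b,c_1,\dots,c_m)$ is Schur positive whenever all $c_i$ are even and $a+b\ge K_m(c_1+\dots+c_m)$.
\end{enumerate}
\end{corollary}

The corollary is immediate from the theorem. To prove the theorem we study flips on five legs, allowing $\xi_i=0$. In the next two lemmas, $o\le2$ and legs $1,\dots,5-o$ are initially even. When $o=2$ we put $\beta=\xi_4+\xi_5$ and assume that $\beta\ge1/6$.

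\begin{lemma}\label{lem:flip}
If $r+o$ is odd, then $q_5(r)\le q_3(r)$ and $q_5(r)\le2q_1(r)$. If $r+o$ is even, then $q_4(r)\le1/2$ for $o\le1$, while for $o=2$,
\[
q_4(0)=0,\qquad q_4(2)\le\tfrac{25}{54},\qquad q_4(r)\le\tfrac12+\tfrac14\bigl(\tfrac23\bigr)^r .
\]
In particular, $q_4(r)\le11/20$ always.
\end{lemma}

\begin{proof}
The probability that $S$ is the set of legs flipped an odd number of times is the coefficient of $x^r/r!$ in $\prod_{i\in S}\sinh(\xi_ix)\prod_{i\notin S}\cosh(\xi_ix)$. The series
\[
\cosh(\xi_ix)\cosh(\xi_jx)-\sinh(\xi_ix)\sinh(\xi_jx)=\cosh\bigl((\xi_i-\xi_j)x\bigr)
\]
has nonnegative coefficients. So removing two elements from $S$ never decreases its probability. This gives $q_5\le q_3$.

Let $o\le1$. Removing two pairs among legs $1,\dots,4$ gives $q_5\le q_1$. The five states with four odd legs inject into the states with two, by removing one such pair:
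\[
1234\mapsto12,\quad1235\mapsto15,\quad2345\mapsto25,\quad1345\mapsto35,\quad1245\mapsto45 .
\]
Hence $q_4\le1/2$.

Let $o=2$, and let $b$ count the flips on legs $4$ and $5$. Then $b$ is odd with probability $\omega=(1-(1-2\beta)^r)/2$. Condition on $b$, and apply the same comparison to legs $1,2,3$. If $r-b$ is even, all three are even with probability at least $1/4$. If $r-b$ is odd, all three are odd with probability at most $1/4$.

For odd $r$ we get $q_1\ge\omega/4$ and $q_5\le(1-\omega)/4$. If $r\ge3$, then $\omega\ge19/54>1/3$, so $q_5\le2q_1$. If $r=1$, then $q_5=0$. For even $r$, four odd legs require $b<r$, so
\[
q_4\le\tfrac34(1-\omega-\beta^r)+\tfrac14\omega=\tfrac12+\tfrac14(1-2\beta)^r-\tfrac34\beta^r .
\]
This is at most $\frac12+\frac14(\frac23)^r$ for $\beta\le\frac12$, and at most $\frac12$ for $\beta\ge\frac12$. Finally, $q_4(2)=2(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3)\le\frac23(1-\beta)^2\le\frac{25}{54}$.
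\end{proof}

\begin{lemma}\label{lem:pos}
We have $[\chi_h]\Gamma_D>0$ for every feasible pair, except possibly when $(o,D,h)=(2,1,0)$.
\end{lemma}

\begin{proof}
Let $\tau_s$ be the coefficient of $\chi_h$ in the $s$th summand of \eqref{eq:Gamma}. Since $g_0\in\{\chi_1,2\}$, feasibility gives $\tau_D>0$. If $r+o$ is odd, then
\[
g_r=q_5\chi_4+(q_3-q_5)z_3+(2q_1-q_5)\chi_0
\quad\text{and}\quad\chi_1z_3=\chi_3 .
\]
If $r+o$ is even, then
\begin{align*}
g_r&=q_4\chi_3+(1-2q_4)\chi_1,\\
\chi_1g_r&=q_4\chi_4+(1-q_4)\chi_2+(1-2q_4)\chi_0,\\
\chi_1^2g_r&=q_4\chi_5+\chi_3+(2-3q_4)\chi_1 .
\end{align*}
By Lemma~\ref{lem:flip}, $\tau_s\ge0$ unless $(h,s)$ is $(1,0)$, $(0,0)$ or $(0,1)$. This settles $h\ge2$.

Let $h=1$. Then $\tau_0=1-2q_4(D)\ge-1/10$, and $\tau_0<0$ forces $D\ge4$. In that case $\tau_2\ge\frac32\cdot\frac7{20}>\frac1{10}$.

Let $h=0$, so that $D+o$ is odd. Then $\tau_0=2q_1(D)-q_3(D)\ge-1$, and
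\[
\tau_1=\frac D2\bigl(1-2q_4(D-1)\bigr),\qquad
\tau_3=\frac18\binom D3\bigl(2-3q_4(D-3)\bigr).
\]

\smallskip\noindent\emph{Case 1: $o\le1$.} Here $\tau_1\ge0$. Note that $q_w(r)=0$ for $w>r+o$. If $D+o=1$, then $\tau_0\ge0$. If $D+o=3$, then $\tau_1\ge1$ and $D>1$. If $D+o=5$, then $\tau_3\ge1$ and $D>3$. If $D+o\ge7$, then $\tau_3\ge5/4$. As $\tau_D>0$, the sum is positive in each case.

\smallskip\noindent\emph{Case 2: $o=2$ and $D\ge5$.} Here $\tau_1\ge-\frac D4(\frac23)^{D-1}\ge-\frac{20}{81}$. For $D\ge7$ we have $\tau_3\ge\frac{35}8\cdot\frac7{20}>\frac{101}{81}$. For $D=5$ we use $g_1=(1-\beta)z_3+\beta z_1$ and find
\[
\tau_3+\tau_4+\tau_5\ge\tfrac{55}{72}+\tfrac5{16}(1+3\beta)+\tfrac5{32}\ge\tfrac{25}{18}>\tfrac{101}{81}.
\]

\smallskip\noindent\emph{Case 3: $o=2$ and $D=3$.} Listing $\tau_3,\tau_2,\tau_1,\tau_0$ in turn, we have
\begin{equation}\label{eq:three}
[\chi_0]\Gamma_3=\tfrac14+\tfrac32\beta+\tfrac32\bigl(1-2q_4(2)\bigr)+\bigl(3q_1(3)+q_5(3)-1\bigr).
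\end{equation}
Let $\sigma_1=1-\beta$, $\sigma_2$ and $\sigma_3$ be the elementary symmetric polynomials in $\xi_1,\xi_2,\xi_3$. Then $q_4(2)=2\sigma_2$, $q_5(3)=6\sigma_3$ and $q_1(3)\ge3\beta(\sigma_1^2-2\sigma_2)$. Schur's inequality $9\sigma_3\ge4\sigma_1\sigma_2-\sigma_1^3$, followed by $\sigma_2\le\sigma_1^2/3$, gives
\begin{align*}
[\chi_0]\Gamma_3
&\ge\tfrac34+\tfrac32\beta+9\beta\sigma_1^2-\tfrac23\sigma_1^3-\bigl(6+18\beta-\tfrac83\sigma_1\bigr)\sigma_2\\
&\ge\tfrac34+\tfrac32\beta-\tfrac19(16-25\beta)(1-\beta)^2
\ge1-\tfrac{71}{54}\cdot\tfrac{25}{36}>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Necessity is Proposition~\ref{prop:nec}. If no constant $K$ works, there is a sequence of admissible spiders with $n/(R+1)\to\infty$, each having a negative Schur coefficient. By Corollary~\ref{cor:finite}, we may pass to a subsequence along which the parities, the distinguished legs and the pair $(\nu,h)$ are constant, and the leg proportions converge to some $\xi$.

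The legs that are not distinguished are even and have limiting weight zero. Adding or removing such legs does not change $\Gamma_D$, so we may assume that $\xi$ has five entries. If $o=2$, admissibility gives $\beta\ge1/6$, and Proposition~\ref{prop:nec} gives $(D,h)\ne(1,0)$. Thus $[\chi_h]\Gamma_D(\xi)>0$ by Lemma~\ref{lem:pos}. By Theorem~\ref{thm:limit}, the chosen coefficient is eventually positive, a contradiction.
\end{proof}

The number five cannot be increased.

\begin{theorem}\label{thm:six}
For every $k\ge6$, infinitely many admissible $k$-legged spiders are not Schur positive. For all large $k$, this includes spiders whose legs are all even.
\end{theorem}

\begin{proof}
The spider with legs $10m,10m,10m,10m,8m+1,1$ and $k-6$ further legs of length $2$ is admissible. As $m\to\infty$, its proportions tend to $(\frac5{24},\frac5{24},\frac5{24},\frac5{24},\frac16,0,\dots,0)$. There
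\[
\beta=\tfrac16,\qquad q_4(2)=\tfrac{25}{48},\qquad q_1(3)=\tfrac{79}{864},\qquad q_5(3)=\tfrac{125}{576}.
\]
Formula \eqref{eq:three} holds for any $k$, since three flips leave at most five odd legs. It gives $[\chi_0]\Gamma_3=-41/576$, and Theorem~\ref{thm:limit} applies.

Now take $k$ equal even legs. As $k\to\infty$ we have $g_r\to z_r$. So $2^7\Gamma_7$ tends to $y^{-1}(3y+y^{-1})^7+y(y+3y^{-1})^7$, in which the coefficient of $\chi_0$ is $2\cdot2835-5103-945<0$. For each large $k$, Theorem~\ref{thm:limit} again applies once the legs are long enough.
\end{proof}

Our argument gives no practical bound on the exceptions in Corollary~\ref{cor:class}(1). We expect that there are none.

\begin{conjecture}\label{conj}
Every admissible spider with four or five legs is Schur positive.
\end{conjecture}

\section{The spiders \texorpdfstring{$S(a,b,2,2)$}{S(a,b,2,2)} are Schur positive}\label{sec:22}

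We close with a four-legged family that needs no assumption on size. Call a homogeneous $f\in\mathrm{Sym}[t]$ \emph{pointed positive} if $f=\ch Y$ for some $Y$ that is positive semidefinite in every orthogonal representation. This is Pawlowski's pointed Schur positivity \cite{Paw22}, in the form that we need. It is preserved by sums and by multiplication by any $e_j$. If $f$ and $g$ are pointed positive, then $\langle fg\rangle\succeq0$. This follows from Proposition~\ref{prop:ch}, since a product of two positive semidefinite operators has nonnegative trace.

Put $W_j=\epsilon_j+(j-1)e_j$, which is pointed positive for $j\ge1$. The recurrence for $d_a$ gives $L_a=\sum_{j\ge1}W_jd_{a-j}$ for $a\ge1$. In particular, $L_2=W_2$.

\begin{lemma}\label{lem:W}
For every $j\ge1$, the product $W_2W_j$ is pointed positive.
\end{lemma}

\begin{proof}
Let $j\ge2$, and take disjoint sets $B,B'$ of sizes $2$ and $j$. Put $\Pi=A_BA_{B'}$, $P=A_{0B}\Pi$, $Q=A_{0B'}\Pi$ and $c=(j+1)/(j-1)\le3$. Averaging the two orders in Proposition~\ref{prop:ch}(2) gives
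\[
\frac{W_2W_j}{j-1}=\ch\Bigl(\Pi+3P+cQ+\frac{3c}2(PQ+QP)\Bigr).
\]
The operator on the right is affine in $c$. It is positive semidefinite at $c=0$, and at $c=3$ it equals $\frac78\Pi+\frac12(3P+3Q-\frac12\Pi)^2$. So it is positive semidefinite for $0\le c\le3$.

For $j=1$, we have $W_1W_2=e_1\epsilon_2+e_2\epsilon_1+\epsilon_3-e_3$. On $\{0,1,2,3\}$, put $A=A_{123}$ and $Y=3A_{012}+2A_{01}A_{23}$. Then $\ch Y=e_1\epsilon_2+e_2\epsilon_1$. The identity $(|B|+1)A_{0B}=\bigl(1-\sum_{b\in B}(0\,b)\bigr)A_B$ gives
\[
AYA=2A-3A(0\,1)A=A+4A_{0123},
\]
so $\ch(AYA)=e_3+\epsilon_3$. Since $\ch$ is invariant under conjugation by permutations fixing $0$, it annihilates $AY(1-A)$ and $(1-A)YA$. Therefore
\[
W_1W_2=\ch\bigl((1-A)Y(1-A)\bigr)+2\epsilon_3,
\]
which is pointed positive.
\end{proof}

\begin{theorem}\label{thm:22}
For all $a,b\ge1$, the spider $S(a,b,2,2)$ is Schur positive.
\end{theorem}

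\begin{proof}
By Lemma~\ref{lem:W}, both $L_aL_2$ and $L_bL_2$ are pointed positive. Hence $X_{S(a,b,2,2)}=\langle(L_aL_2)(L_bL_2)\rangle\succeq0$.
\end{proof}

In the same way $X_{S(a,b,2)}=\langle(L_aL_2)L_b\rangle\succeq0$, which is the theorem of \cite{WWa}.

\end{document}
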